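\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
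\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-local operators under a Carleson condition]{Boundedness and $L_p$-estimates for non-local operators under a Carleson condition on the mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35B45, 42B25, 42B37}
\keywords{non-local equations, discontinuous coefficients, mean oscillation, Carleson measures, $L_p$-estimates}

\begin{abstract}
Let $\cL^a$ be the non-local operator of order $\sigma\in(0,2)$ with kernel $(2-\sigma)a(x,y)|y|^{-d-\sigma}$, where $a$ is bounded, measurable in $y$, and possibly discontinuous in $x$. We show that $\cL^a$ maps $H^\sigma_p$ to $L_p$ for $1<p<s$ if the square of the $L_s$ mean oscillation of $a$ in $x$ defines a Carleson measure. If the Carleson norm is small at small scales, the elliptic and parabolic equations are uniquely solvable. The results allow weights and mixed norms, and they contain the recent theorems for square-Dini continuous coefficients. The Carleson norm enters with the factor $\sqrt{2-\sigma}$, so that the hypothesis turns into the small BMO condition as $\sigma\to2$. This factor and the range $p<s$ are optimal. For classes of coefficients defined by a regular majorant of the oscillation, the Carleson condition is necessary and sufficient for boundedness. If the majorant tends to zero uniformly, the vanishing Carleson condition is necessary and sufficient for the $L_p$-estimate.
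\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the equations
\begin{align}
\lambda u-\cL^au&=f\quad\text{in }\R^d,\label{eq:ell}\\
u_t-\cL^au+\lambda u&=f\quad\text{in }(0,T)\times\R^d,\label{eq:par}
\end{align}
where $\sigma\in(0,2)$, the coefficient $a$ is bounded and measurable, and
\[
\cL^au(x)=\int_{\R^d}\nabla_yu(x)\,a(x,y)\,d\mu(y),\qquad d\mu(y)=\frac{(2-\sigma)\,dy}{|y|^{d+\sigma}}.
\]
Here $\nabla_yu(x)=u(x+y)-u(x)-(1_{\sigma>1}+1_{\sigma=1}1_{|y|<1})(\nabla u(x),y)$. Second-order equations have a $W^2_p$-theory when the coefficients have vanishing, or small, mean oscillation \cite{CFL91,Kry07}. We ask the corresponding question for $\cL^a$:
\begin{quote}
\itshape
Which condition on the mean oscillation of $a$ in $x$ takes the place of VMO when $\sigma<2$?
\end{quote}

For $a=a(y)$, boundedness and $L_p$-estimates were proved in \cite{DK12}. Coefficients that are H\"older continuous in $x$ were treated in \cite{MP14,DJK23,DL23}, and for more general L\'evy kernels in \cite{CKP26}. Liu \cite{Liu26} showed that uniform continuity does not suffice. Ryu \cite{Ryu26} obtained the weighted elliptic theory for Dini continuous coefficients, with constants that stay bounded as $\sigma\to2$. The closest work is that of Dong, Jung, and Kim \cite{DJK26}. They proved boundedness and weighted elliptic and parabolic estimates when the modulus of continuity $\omega$ of $a$ in $x$ satisfies $\int_0^1\omega(r)^2r^{-1}dr<\infty$, and they showed that no weaker condition on $\omega$ will do. For pseudodifferential operators, the same threshold goes back to Coifman and Meyer \cite[Theorem~9]{CM78}. All these positive results require continuity in $x$.

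We remove the continuity assumption. Let $\osc_sa(x,r)$ be the $L_s$ mean oscillation of $a(\cdot,y)$ on $B_r(x)$, maximized over $y$ with a weight that discounts jumps of size far from $r$. Our hypothesis is that
\begin{equation}\label{eq:intro}
(2-\sigma)\,\osc_sa(x,r)^2\,\frac{dx\,dr}{r}\quad\text{is a Carleson measure}.
\end{equation}
It implies that $\cL^a$ is bounded for $p<s$ (Theorem~\ref{thm:bdd}). If the oscillation and the Carleson norm are small at small scales, then \eqref{eq:ell} and \eqref{eq:par} are uniquely solvable (Theorems~\ref{thm:ell} and \ref{thm:par}). In particular, the global theorems of \cite{DJK26} hold for coefficients of square-Dini \emph{mean} oscillation (Corollary~\ref{cor:dmo}). For $s\ge2$ our constants stay bounded as $\sigma\to2$, and because of the factor $2-\sigma$ in \eqref{eq:intro}, only the small BMO condition remains in the limit.

We also prove converses. Consider all coefficients whose oscillation is $O(\beta)$, for a given regular function $\beta(x,r)$. They all give bounded operators if and only if $\beta$ satisfies the Carleson condition. When $\beta(x,r)\to0$ uniformly as $r\to0$, the elliptic ones all satisfy the $L_p$-estimate if and only if the Carleson norm vanishes at small scales (Corollary~\ref{cor:iff}). Thus the two properties, which share one threshold on the scale of moduli of continuity, are in fact different. Moreover, the dependence on $2-\sigma$ is optimal, and boundedness can fail at $p=s$. Analogous Carleson conditions are familiar from the theory of elliptic measure \cite{FKP91,KP01}.

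We start from the paraproduct decomposition used in \cite{DJK26}; see also \cite{CM78,Bon81}. The remainder is estimated by tent space duality \cite{CMS85,FJ90}, and a summation by parts produces the factor $\sqrt{2-\sigma}$. Under our hypothesis, $a$ need not be close to an $x$-independent coefficient on any ball. We therefore freeze it separately for each Littlewood--Paley piece and each dyadic cube. To disprove the a priori estimate when the Carleson norm is finite, we combine building blocks like those of \cite{Liu26} with a random Riesz product. Riesz products also appear in the counterexamples of \cite{FKP91}.

Section~\ref{sec:main} contains the statements and Section~\ref{sec:aux} the tools. Boundedness, the $L_p$-estimates, and sharpness are proved in Sections~\ref{sec:bdd}, \ref{sec:est}, and \ref{sec:sharp}, respectively.

\section{Notation and main results}\label{sec:main}

We write $(f)_E$ for the average of $f$ over $E$, and $\av f_{s,E}=(|f|^s)_E^{1/s}$, with the usual meaning for $s=\infty$. Suprema are essential suprema, $p'=p/(p-1)$, and $\partial^\sigma=-(-\Delta)^{\sigma/2}$. For a Muckenhoupt weight $w\in A_p$, the norm of $L_{p,w}=L_p(\R^d,w\,dx)$ is denoted by $\|\cdot\|_{p,w}$. The Bessel potential space $H^\sigma_{p,w}$ is normed by $\|u\|_{p,w}+\|\partial^\sigma u\|_{p,w}$, and $C_0^\infty$ is dense in it. We omit $w$ when $w=1$.

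For $1<p<s\le\infty$, we write $w\in A_{p,s}$ if $w'=w^{1-p'}\in A_{p'/s'}$, and we set $[w]_{p,s}=[w']_{A_{p'/s'}}$. Then $1\in A_{p,s}\subset A_p=A_{p,\infty}$. By the openness of the Muckenhoupt classes, every $w\in A_p$ lies in $A_{p,s}$ for some $s\in[2,\infty)$, where $s$ and $[w]_{p,s}$ are controlled by $d$, $p$, and $[w]_{A_p}$.

For $q\in(1,\infty)$ and $v\in A_q(\R)$, put $\bL(T)=L_q((0,T),v\,dt;L_{p,w})$. Let $\bH_0(T)$ be the closure, in the norm $\|u\|_{\bL(T)}+\|u_t\|_{\bL(T)}+\|\partial^\sigma u\|_{\bL(T)}$, of the smooth functions on $[0,T]\times\R^d$ that vanish for $t=0$ and for large $|x|$.

A \emph{coefficient} is a bounded measurable function $c(x,y)$ which, if $\sigma=1$, satisfies
\begin{equation}\label{eq:canc}
\int_{r_1<|y|<r_2}y\,c(x,y)\,d\mu(y)=0\qquad\text{for all }x\text{ and }0<r_1<r_2.
\end{equation}
We call $c$ even if $c(x,-y)=c(x,y)$. Set
\[
\gamma=\tfrac14\dist\big(\sigma,\{0,1,2\}\setminus\{\sigma\}\big),\qquad\kappa(t)=\min\{t,1/t\}^\gamma,
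\]
so that $\gamma\le\frac14\min\{1,2-\sigma\}$ and $\kappa(t_1t_2)\ge\kappa(t_1)\kappa(t_2)$. Define
\[
\osc_sc(x,r)=\sup_y\,\kappa(|y|/r)\,\big\langle c(\cdot,y)-(c(\cdot,y))_{B_r(x)}\big\rangle_{s,B_r(x)}.
\]
Since $\kappa\le1$, a reader who drops this factor only strengthens the hypotheses below. For a function $\beta\ge0$ and $R>0$, let
\[
\|\beta\|_R=\sup_{x,\ r\le R}\beta(x,r)+\sup_{x_0,\ \rho\le R}\Big(\frac{2-\sigma}{|B_\rho|}\int_{B_\rho(x_0)}\int_0^\rho\beta(x,r)^2\,\frac{dr}r\,dx\Big)^{1/2},\qquad[c]_{s,R}=\|\osc_sc\|_R.
\]
For $c=c(t,x,y)$, we also take the supremum of $[c(t,\cdot,\cdot)]_{s,R}$ over $t$.

The letter $N$ denotes constants that may change from line to line. A constant is \emph{robust} if, for $s\ge2$, it can be chosen independently of $\sigma\in[3/2,2)$. All constants in Sections~\ref{sec:aux}--\ref{sec:est} are robust.

\begin{theorem}\label{thm:bdd}
Let $1<p<s\le\infty$ and $w\in A_{p,s}$. Let $a$ be a coefficient with $|a|\le K$ and $[a]_{s,R}<\infty$ for some $R>0$. Then $\cL^a$ extends to a bounded operator from $H^\sigma_{p,w}$ to $L_{p,w}$, and
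\[
\|\cL^au\|_{p,w}\le N\big(K+[a]_{s,R}\big)\|\partial^\sigma u\|_{p,w}+NKR^{-\sigma}\|u\|_{p,w}
\]
with a robust constant $N=N(d,p,s,\sigma,[w]_{p,s})$.
\end{theorem}

For solvability we need ellipticity. The following form of it is implied by those in \cite{DJK26} and \cite{Ryu26}.

\begin{assumption}\label{ass}
The function $a(t,x,y)$ is measurable, $a(t,\cdot,\cdot)$ is a coefficient for each $t$, and there are $\nu,K>0$ such that $0\le a\le K$ and
\[
\int_{\R^d}\big(1-\cos(\xi,y)\big)a(t,x,y)\,d\mu(y)\ge\nu|\xi|^\sigma\qquad\text{for all }t,x,\xi.
\]
\end{assumption}

\begin{theorem}\label{thm:ell}
Let $1<p<s\le\infty$ and $w\in A_{p,s}$, and let $a=a(x,y)$ satisfy Assumption~\ref{ass}. There are robust positive constants $\varrho_0,\lambda_0,N$, depending only on $d,p,s,\sigma,\nu,K,[w]_{p,s}$, with the following property. If $[a]_{s,R}\le\varrho_0$ for some $R>0$, then for all $\lambda\ge\lambda_0R^{-\sigma}$ and $f\in L_{p,w}$, equation \eqref{eq:ell} has a unique solution $u\in H^\sigma_{p,w}$, and
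\begin{equation}\label{eq:est}
\|\partial^\sigma u\|_{p,w}+\lambda\|u\|_{p,w}\le N\|\lambda u-\cL^au\|_{p,w}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:par}
Let $1<p<s\le\infty$, $w\in A_{p,s}$, $q\in(1,\infty)$, and $v\in A_q(\R)$, and let $a$ satisfy Assumption~\ref{ass}. There are robust positive constants $\varrho_0,\lambda_0,N$, depending only on $d,p,q,s,\sigma,\nu,K,[w]_{p,s},[v]_{A_q}$, with the following property. If $[a]_{s,R}\le\varrho_0$ for some $R>0$, then for all $T\in(0,\infty)$, $\lambda\ge\lambda_0R^{-\sigma}$, and $f\in\bL(T)$, equation \eqref{eq:par} has a unique solution $u\in\bH_0(T)$, and
\begin{equation}\label{eq:parest}
\|u_t\|_{\bL(T)}+\|\partial^\sigma u\|_{\bL(T)}+\lambda\|u\|_{\bL(T)}\le N\|f\|_{\bL(T)}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:dmo}
Let $\omega(r)$ be the supremum of $\av{a(t,\cdot,y)-(a(t,\cdot,y))_B}_{1,B}$ over all $t$, $y$, and balls $B$ of radius at most $r$. Then Theorems~\ref{thm:bdd}, \ref{thm:ell}, and \ref{thm:par} hold for every $p\in(1,\infty)$ and every $w\in A_p$, with $[a]_{s,R}$ replaced by
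\begin{equation}\label{eq:dmo}
\omega(R)+\Big((2-\sigma)\int_0^R\omega(r)^2\,\frac{dr}r\Big)^{1/2}
\end{equation}
and with constants independent of $\sigma\in[3/2,2)$. If $\int_0^1\omega^2\,dr/r<\infty$, the smallness condition holds for all small $R$.
\end{corollary}

\begin{proof}
Choose $s\in[2,\infty)$ with $w\in A_{p,s}$. The John--Nirenberg inequality on the cube circumscribed about $B_r(x)$ gives $\osc_sa(x,r)\le N(d,s)\,\omega(\sqrt d\,r)$. So $[a]_{s,R/\sqrt d}$ is at most a constant times \eqref{eq:dmo}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:dmo} contains \cite[Theorems~2.4, 2.7, and 2.8]{DJK26}. The following discontinuous coefficients are also covered, for all $p$ and $w\in A_p$. Here $b(y)$ is any even measurable function.
\begin{enumerate}[label=(\roman*)]
\item $a=2+\sin(\log\log(e+1/|x|)+b(y))$, for which $\omega(r)\le N/\log(1/r)$ near $r=0$.
\item $a=2+\sin(\tau\log|x_1|+b(y))$, which is not in VMO. For $s<\infty$ we have $\osc_sa(x,r)\le N|\tau|\min\{1,r/|x_1|\}$, hence $[a]_{s,R}\le N|\tau|$. The operator is bounded for all $\tau$, and the equations are solvable for small $\tau$.
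\item Coefficients with weak gradient $|D_xa(x,y)|\le g(x)$, where $g\in L_d$ and $d\ge2$. For $s<\infty$, the Sobolev--Poincar\'e inequality gives $\osc_sa(x,r)\le Nr\av g_{p_0,B_r(x)}$ with some $p_0<d$. By the maximal theorem, $[a]_{s,R}\le N\sup_x\|g\|_{L_d(B_{2R}(x))}\to0$ as $R\to0$.
\end{enumerate}
The interior estimates of \cite[Theorem~2.9]{DJK26} carry over to the coefficients of Theorem~\ref{thm:ell}. Indeed, their proof uses only \eqref{eq:est} and a cut-off lemma that needs no regularity of $a$.
\end{remark}

We turn to sharpness. A \emph{profile} is a measurable function $\beta:\R^d\times(0,1]\to(0,1]$ such that, for some $C_0\ge1$,
\begin{equation}\label{eq:reg}
\beta(z,t)\le C_0\,\kappa(t/r)^{-1/2}\beta(x,r)\qquad\text{whenever }|z-x|\le r+t.
\end{equation}
For example, $(\log(e/r))^{-\theta}$ is a profile for every $\theta\ge0$. Inequalities between $\osc_sa$ and $\beta$ are understood for $r\le1$. We write $\|\beta\|_{R=1}$ to avoid confusion with the $L_1$ norm.

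\begin{theorem}\label{thm:sharp}
Let $\beta$ be a profile and $1<p<s\le\infty$.
\begin{enumerate}[label=(\alph*)]
\item Let $\mathcal N$ be the supremum of $\|\cL^a\|_{H^\sigma_p\to L_p}$ over even $a$ with $|a|\le1$ and $\osc_sa\le\beta$. Then
\[
N^{-1}\big(1+\|\beta\|_{R=1}\big)\le\mathcal N\le N\big(1+\|\beta\|_{R=1}\big)
\]
with a robust $N=N(d,p,s,\sigma,C_0)$. If $\|\beta\|_{R=1}=\infty$, then $\cL^a$ is unbounded for some even $a$ with $1/2\le a\le3/2$ and $\osc_\infty a\le\beta$.
\item Suppose that $\|\beta\|_{R=1}=\infty$, or else that $\sup_x\beta(x,r)\to0$ as $r\to0$ and $\lim_{R\to0}\|\beta\|_R>0$. Then there is an even $a$ with $1/2\le a\le3/2$ and $\osc_{s_1}a\le N(s_1)\beta$ for every $s_1<\infty$, for which no inequality
\[
\|\partial^\sigma u\|_p\le N\big(\|\cL^au\|_p+\|u\|_p\big),\qquad u\in\cS,
\]
holds. In particular, \eqref{eq:est} with $w=1$ fails for every $\lambda\ge0$.
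\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:end}
For each $s\in(1,\infty)$ there is an even coefficient $a$ with $[a]_{s,1}<\infty$ such that $\cL^a$ is not bounded from $H^\sigma_s$ to $L_s$.
\end{theorem}

Theorems~\ref{thm:bdd}, \ref{thm:ell}, and \ref{thm:sharp} together give the following criteria.

\begin{corollary}\label{cor:iff}
Let $\beta$ be a profile and $1<p<s<\infty$. Let $\mathcal K$ be the set of even coefficients with $\inf a>0$ and $\sup(\osc_sa/\beta)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item $\cL^a:H^\sigma_p\to L_p$ is bounded for every $a\in\mathcal K$ if and only if $\|\beta\|_{R=1}<\infty$.
\item Suppose that $\sup_x\beta(x,r)\to0$ as $r\to0$. Then every $a\in\mathcal K$ satisfies \eqref{eq:est} with $w=1$, for all large $\lambda$, if and only if $\|\beta\|_R\to0$ as $R\to0$.
\end{enumerate}
\end{corollary}

\begin{remark}
Let $l(x)=\log(e+|x|)$ and $\beta(x,r)=l(x)^{1/2}/(l(x)+\log(1/r))$. This profile tends to zero uniformly, and $\int_0^R\beta^2\,dr/r=l(x)/(l(x)+\log(1/R))$. So its Carleson norm is finite but does not vanish. Consequently, for each $p$ there is an elliptic operator that is bounded on all the weighted spaces above, but for which the $L_p$-estimate fails.
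\end{remark}

\begin{remark}
Corollary~\ref{cor:iff} concerns classes of coefficients. No such condition is necessary for an individual coefficient, as $a=a(x)$ shows. We do not determine the exact condition for \eqref{eq:est} when $s=\infty$ or when $\beta$ does not tend to zero. Also, our counterexamples are controlled through $\osc_sa$ only. They do not replace those of \cite{Liu26,DJK26}, which have a prescribed modulus of continuity.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

\subsection{Maximal functions and Littlewood--Paley decomposition}
Let $\cM$ be the uncentered maximal operator and $\cM^2=\cM\cM$. For a kernel $\Upsilon$, write $\Upsilon_j=2^{jd}\Upsilon(2^j\cdot)$. Fix a radial $\Phi\in\cS$ with $\hat\Phi=1$ on $B_1$ and $\hat\Phi=0$ outside $B_2$, and put $\Psi=\Phi-\Phi_{-1}$. For $u\in\cS$, let
\[
u_0=\Delta_0u=\Phi*u,\qquad u_j=\Delta_ju=\Psi_j*u\quad(j\ge1),\qquad U_j=2^{j\sigma}\cM^2u_j.
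\]
The spectrum of a function is the support of its Fourier transform. We use the following standard facts for $w\in A_p$; see \cite{AJ81,Kur80} and \cite[Lemmas~3.1 and 3.2]{DJK26}. If $g$ has spectrum in $B_{C2^j}$, then
\begin{equation}\label{eq:peetre}
\sup_{|z-x|\le C2^{-j}}|D^ng(z)|\le N2^{jn}\cM g(x).
\end{equation}
The operator $\cM$ is bounded on $L_{p,w}(\ell^2)$. If $\hat\Upsilon\in C_0^\infty(\R^d\setminus\{0\})$, and if $F_j$ has spectrum in $\{C^{-1}2^j\le|\xi|\le C2^j\}$, then
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_j|\Upsilon_j*g|^2\Big)^{1/2}\Big\|_{p,w}\le N\|g\|_{p,w},\qquad\Big\|\sum_jF_j\Big\|_{p,w}\le N\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{p,w}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:U}
\Big\|\Big(\sum_{j\ge1}U_j^2\Big)^{1/2}\Big\|_{p,w}\le N\|\partial^\sigma u\|_{p,w},\qquad\|u\|_{H^\sigma_{p,w}}\le N\Big\|\Big(\sum_{j\ge0}4^{j\sigma}|u_j|^2\Big)^{1/2}\Big\|_{p,w}.
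\end{equation}
We also use extrapolation. If $\|F\|_{2,w}\le N\|G\|_{2,w}$ for all $w\in A_2$, with $N$ determined by a bound for $[w]_{A_2}$, then the corresponding inequality holds in $L_{p,w}$ for all $w\in A_p$. The same is true for product weights $v(t)w(x)$ and mixed norms; see \cite[Theorem~2.5]{DK18}.

\subsection{Carleson sequences}
Let $\cD_j$ be the set of dyadic cubes of side $\ell(Q)=2^{-j}$, and let $x_Q$ be the center of $Q$. Sequences indexed by dyadic cubes are nonnegative, and are extended by zero where they are not defined. Put
\[
\cA g=\Big(\sum_Qg_Q^21_Q\Big)^{1/2},\qquad\|b\|_\cC=\sup_{Q_0}\Big(\frac1{|Q_0|}\sum_{Q\subset Q_0}b_Q^2|Q|\Big)^{1/2}.
\]
If $g$ is supported on the subcubes of $Q_0$, the John--Nirenberg inequality for sequences \cite[Corollary~5.7]{FJ90} states that
\begin{equation}\label{eq:JN}
\|\cA g\|_p\le N(d,p)\|g\|_\cC|Q_0|^{1/p}.
\end{equation}
The next lemma is a form of the duality in \cite{CMS85,FJ90}.

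\begin{lemma}\label{lem:tent}
For sequences $b,g$ and a measurable function $H\ge0$,
\[
\sum_Q|Q|\,b_Q\,g_Q\inf_QH\le N\|b\|_\cC\int_{\R^d}H\,\cA g\,dx.
\]
\end{lemma}

\begin{proof}
We may assume that $g$ is finitely supported. Replacing $g_Q$ by $g_Q\inf_QH$, we may also assume that $H=1$. Let $\Omega_k=\{\cA g>2^k\}$. Each cube with $g_Q>0$ belongs to exactly one of the families
\[
\cF_k=\{Q:\ g_Q>0,\ |Q\cap\Omega_k|>|Q|/2\ge|Q\cap\Omega_{k+1}|\}.
\]
The union $O_k$ of $\cF_k$ is the disjoint union of its maximal cubes, so $|O_k|\le2|\Omega_k|$. Moreover,
\[
\sum_{\cF_k}b_Q^2|Q|\le\|b\|_\cC^2|O_k|,\qquad\sum_{\cF_k}g_Q^2|Q|\le2\int_{O_k\setminus\Omega_{k+1}}(\cA g)^2dx\le8\cdot4^k|O_k|.
\]
Apply the Cauchy--Schwarz inequality in each $\cF_k$, and use $\sum_k2^k|\Omega_k|\le2\int\cA g$.
\end{proof}

\subsection{Oscillation of the coefficient}
Let $c$ be a coefficient with $|c|\le K$. With convolution in $x$, put
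\[
c^j=\Phi_{j-4}*c,\qquad\dot c^{\,j}=c^{j+1}-c^j=\Psi_{j-3}*c.
\]
These are again coefficients. For $Q\in\cD_j$ with $j\ge1$, let $B^n$ be the ball with center $x_Q$ and radius $2^n\sqrt d\,\ell(Q)$. Define
\[
o_Q^n(y)=\av{c(\cdot,y)-(c(\cdot,y))_{B^n}}_{s,B^n},\qquad o_Q=\sum_{n\ge0}4^{-n}o_Q^n,\qquad b_Q=\sup_y\kappa(2^j|y|)\,o_Q(y).
\]

\begin{lemma}\label{lem:coef}
Let $R\ge1$ and $\Lambda=[c]_{s,R}+K/R$. With $N=N(d)$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\sup_Qb_Q+\sqrt{2-\sigma}\,\|b\|_\cC\le N\Lambda$.
\item If $x\in Q\in\cD_j$ and $|k-j|\le2$, then
\[
|c^k(x,y)-(c(\cdot,y))_Q|+2^{-j}|D_xc^k(x,y)|+\av{(c-c^k)(\cdot,y)}_{s,Q}\le No_Q(y).
\]
\item If $s\ge2$ and $Q\in\cD_j$, then
\[
\sum_{k\ge j}\ \sum_{P\in\cD_k,\,P\subset Q}|P|\sup_P|\dot c^{\,k}(\cdot,y)|^2\le N|Q|\,o_Q(y)^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b^n_Q=\sup_y\kappa(2^j|y|)o_Q^n(y)$ and $r_Q=2^{n+1}\sqrt d\,\ell(Q)$. It suffices to prove (i) for $b^n$, with the bound $N2^n\Lambda$.

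If $2r_Q>R$, then $b_Q^n\le2K\le N2^n\ell(Q)K/R$. These cubes contribute at most $N2^nK/R$ to both terms.

If $2r_Q\le R$, take $x\in Q$ and $r\in[r_Q,2r_Q]$. The ball $B_r(x)$ contains $B^n$ and has comparable measure, so $b_Q^n\le N2^{n\gamma}\osc_sc(x,r)$. This bounds the supremum. For $\ell(Q_0)\le1/2$, it also shows that the sum of $(b_Q^n)^2|Q|$ over these cubes $Q\subset Q_0$ is at most
\[
N4^{n\gamma}\int_{Q_0}\int_0^{\min\{R,\,2^{n+2}\sqrt d\,\ell(Q_0)\}}\osc_sc(x,r)^2\,\frac{dr}r\,dx\le N4^{n\gamma}\Big(\frac1{2-\sigma}+n+1\Big)[c]_{s,R}^2|Q_0|.
\]
In the last step we split the inner integral at $r=\ell(Q_0)$.

(ii) Fix $y$ and let $g=c(\cdot,y)-(c(\cdot,y))_Q$. Comparing averages over consecutive balls gives $\av g_{s,B^n}\le N4^no_Q$. Write $g=g_1+g_2$ with $g_1=g1_{B^0}$. For $\Upsilon\in\cS$, summing over the sets $B^n\setminus B^{n-1}$ gives
\begin{equation}\label{eq:tail}
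|\Upsilon_k*g_2(x)|\le N2^{j-k}o_Q\qquad(x\in Q,\ k\ge j-6).
\end{equation}
Also $|\Upsilon_k*g_1|\le No_Q$ for $|k-j|\le6$. Take $\Upsilon=\Phi$ and $\Upsilon=D\Phi$ to obtain (ii).

(iii) We have $\dot c^{\,k}=\Psi_{k-3}*(g_1+g_2)$. The contribution of $g_2$ is controlled by \eqref{eq:tail}. By \eqref{eq:peetre}, that of $g_1$ is at most
\[
N\sum_k\|\cM(\Psi_{k-3}*g_1)\|_2^2\le N\|g_1\|_2^2\le N|Q|\,o_Q^2.\qedhere
\]
\end{proof}

\section{Boundedness}\label{sec:bdd}

For $\sigma=1$, let $\nabla_y^j$ be $\nabla_y$ with $1_{|y|<1}$ replaced by $1_{|y|<2^{-j}}$. For $\sigma\ne1$, let $\nabla^j_y=\nabla_y$. By \eqref{eq:canc}, this replacement does not change $\cL^c$. The following lemma refines \cite[Lemma~4.1]{DJK26}.

\begin{lemma}\label{lem:block}
Let $u\in\cS$, $j\ge0$, and $Q\in\cD_j$. Then
\begin{equation}\label{eq:block}
\int_{\R^d}\sup_Q|\nabla_y^ju_j|\,\frac{d\mu(y)}{\kappa(2^j|y|)}\le N\inf_QU_j.
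\end{equation}
If $\sigma\ge3/2$ and $\nabla_y^ju_j$ is replaced by
\[
E_j(x,y)=\nabla_yu_j(x)-\tfrac121_{|y|<2^{-j}}D^2u_j(x)[y,y],
\]
then \eqref{eq:block} holds with $N(2-\sigma)$ in place of $N$.
\end{lemma}

\begin{proof}
Rescale so that $\ell(Q)=1$, call the rescaled piece $g$, and fix $x\in Q$. For $|y|<1$, Taylor's formula and \eqref{eq:peetre} bound the supremum by $N|y|^n\cM g(x)$. Here $n=1$ if $\sigma<1$, $n=2$ if $\sigma\ge1$, and $n=3$ for $E_j$. Since $n-\sigma\ge4\gamma$,
\[
\int_{|y|<1}|y|^{n-\gamma}d\mu\le N(2-\sigma)/(n-\sigma).
\]
For $|y|\ge1$, the supremum is at most $N\cM g(x+y)+N(1+1_{\sigma>1}|y|)\cM g(x)$. We have $\sigma\ge4\gamma$, and $\sigma-1\ge4\gamma$ if $\sigma>1$. Hence the integral of this expression against $|y|^\gamma1_{|y|\ge1}d\mu$ is at most $N(2-\sigma)\cM^2g(x)$.
\end{proof}

For $u\in\cS$, we split
\begin{equation}\label{eq:split}
\cL^cu=\cL^cu_0+\cP^cu+\cR^cu,\qquad\cP^cu=\sum_{j\ge1}\cL^{c^j}u_j,\qquad\cR^cu=\sum_{j\ge1}\cL^{c-c^j}u_j.
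\end{equation}
The series converge uniformly. The first two terms are handled as in \cite[Proposition~4.2]{DJK26}. By Lemma~\ref{lem:block}, $|\cL^cu_0|\le NKU_0$ and $|\cL^{c^j}u_j|\le NKU_j$. For each $y$, the product $c^j(\cdot,y)\nabla_y^ju_j$ has spectrum in $\{\frac382^j\le|\xi|\le\frac{17}82^j\}$, and therefore so does $\cL^{c^j}u_j$. Thus \eqref{eq:LP} and \eqref{eq:U} give
\begin{equation}\label{eq:para}
\|\cL^cu_0\|_{p,w}\le NK\|u\|_{p,w},\qquad\|\cP^cu\|_{p,w}\le NK\|\partial^\sigma u\|_{p,w}.
\end{equation}

\begin{proposition}\label{prop:rem}
Let $1<p<s\le\infty$, $w\in A_{p,s}$, $|c|\le K$, $R\ge1$, and $\Lambda=[c]_{s,R}+K/R$. For $u\in\cS$,
\[
\|\cR^cu\|_{p,w}\le N\Lambda\|\partial^\sigma u\|_{p,w},
\]
where $N=N(d,p,s,\sigma,[w]_{p,s})$ is robust.
\end{proposition}

\begin{proof}
\emph{Step 1: the basic estimate.} Given functions $W_j(x,y)$, set
\[
g_Q=\int_{\R^d}\sup_Q|W_j(\cdot,y)|\,\frac{d\mu(y)}{\kappa(2^j|y|)},\qquad Q\in\cD_j,\ j\ge1.
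\]
We claim that
\begin{equation}\label{eq:basic}
\Big\|\sum_{j\ge1}\int_{\R^d}|c-c^j|\,|W_j|\,d\mu(y)\Big\|_{p,w}\le N\|b\|_\cC\|\cA g\|_{p,w}.
\end{equation}
Take $h\in L_{p',w'}$ and put $H=(\cM|h|^{s'})^{1/s'}$. Since $w'\in A_{p'/s'}$, we have $\|H\|_{p',w'}\le N\|h\|_{p',w'}$. For each $y$, apply H\"older's inequality on $Q\in\cD_j$ and Lemma~\ref{lem:coef} (ii). This gives
\[
\int_Q|h|\int_{\R^d}|c-c^j|\,|W_j|\,d\mu(y)\,dx\le N|Q|\,\av h_{s',Q}\,b_Qg_Q\le N|Q|\,b_Qg_Q\inf_QH.
\]
Now \eqref{eq:basic} follows from Lemma~\ref{lem:tent} and duality.

Take $W_j=\nabla_y^ju_j$. By Lemma~\ref{lem:block}, Lemma~\ref{lem:coef} (i), and \eqref{eq:U}, the proposition holds with the constant $N(2-\sigma)^{-1/2}$. It remains to remove this factor when $s\ge2$ and $\eps:=2-\sigma\le1/2$. In that case $\gamma=\eps/4$.

\emph{Step 2: summation by parts.} By \eqref{eq:basic} and Lemma~\ref{lem:block}, the terms $E_j$ contribute at most $N\eps\|b\|_\cC\|\partial^\sigma u\|_{p,w}$, which is acceptable. We are left with
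\[
I=\frac12\sum_{j\ge1}\int_{|y|<2^{-j}}(c-c^j)D^2u_j[y,y]\,d\mu(y).
\]
Put
\[
f_j=2^{-j\eps}D^2u_j,\qquad F_k=2^{-k\eps}\sum_{j=1}^kD^2u_j=\sum_{j=1}^k2^{-(k-j)\eps}f_j.
\]
For $y\in\cY_i=\{2^{-i-1}\le|y|<2^{-i}\}$ and $j\le i$, write $c-c^j=c-c^i+\sum_{k=j}^{i-1}\dot c^{\,k}$. All sums converge absolutely, and we obtain $I=I_1+I_2$, where
\[
I_1=\frac12\sum_{i\ge1}2^{i\eps}\int_{\cY_i}(c-c^i)F_i[y,y]\,d\mu,\qquad I_2=\sum_{k\ge1}\tr(A_kF_k),
\]
\[
A_k=\frac{2^{k\eps}}2\int_{|y|<2^{-k-1}}\dot c^{\,k}(\cdot,y)\,y\otimes y\,d\mu.
\]
With $F^*=\sup_k|F_k|$, we claim that
\begin{equation}\label{eq:F}
\Big\|\Big(\eps\sum_k|F_k|^2\Big)^{1/2}\Big\|_{p,w}+\|F^*\|_{p,w}\le N\|\partial^\sigma u\|_{p,w}.
\end{equation}
By \eqref{eq:peetre}, $|f_j|\le NU_j$. For any $A_2$ weight $\tilde w$, \eqref{eq:LP} gives
\[
\|F_k\|_{2,\tilde w}^2\le N\sum_{j\le k}4^{-(k-j)\eps}\|U_j\|_{2,\tilde w}^2.
\]
Summing in $k$ and extrapolating, we bound the first term in \eqref{eq:F}. Next, Abel summation gives $F^*\le2\sup_k|\sum_{j\le k}f_j|$. The difference between $\sum_{j\le k}f_j$ and $\Phi_k*\sum_jf_j$ involves only $f_k$ and $f_{k+1}$. Hence $F^*\le N\cM(\sum_jf_j)+N\sup_{j\ge1}\cM U_j$, and \eqref{eq:F} follows from \eqref{eq:LP} and \eqref{eq:U}.

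\emph{Step 3: estimate of $I_1$.} Apply \eqref{eq:basic} with $W_i=2^{i\eps}1_{\cY_i}F_i[y,y]$. Since $2^{i\eps}\int_{\cY_i}|y|^2d\mu\le N\eps$, we have $g_Q\le N\eps\inf_Q\cM F_i$ for $Q\in\cD_i$. By \eqref{eq:F},
\[
\|I_1\|_{p,w}\le N\sqrt\eps\,\|b\|_\cC\|\partial^\sigma u\|_{p,w}\le N\Lambda\|\partial^\sigma u\|_{p,w}.
\]

\emph{Step 4: a Carleson bound for $A_k$.} Let $\alpha_P=\sup_P|A_k|$ for $P\in\cD_k$, and let $L=\lceil1/\eps\rceil$. The measures $d\mu_k=2^{k\eps}|y|^21_{|y|<2^{-k}}d\mu$ have mass $|S^{d-1}|$. They satisfy $\mu_k\le2\mu_l$ for $l\le k<l+L$, and $\int\kappa(2^l|y|)^{-2}d\mu_l=2|S^{d-1}|$. Therefore, for $Q\in\cD_l$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:coef} (iii) yield
\[
\sum_{k=l}^{l+L-1}\ \sum_{P\in\cD_k,\,P\subset Q}\alpha_P^2|P|\le N|Q|\int o_Q^2\,d\mu_l\le N|Q|\,b_Q^2.
\]
Let $Q_0\in\cD_{k_0}$ with $k_0\ge1$. We use this inequality with $Q=Q_0$ for the generations $k<k_0+L$. Every later generation lies in $[l,l+L)$ for exactly $L$ values of $l\ge k_0$. Hence
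\[
\sum_{P\subset Q_0}\alpha_P^2|P|\le N|Q_0|\,b_{Q_0}^2+\frac NL\sum_{Q\subset Q_0}b_Q^2|Q|\le N\Lambda^2|Q_0|.
\]
That is, $\|\alpha\|_\cC\le N\Lambda$.

\emph{Step 5: estimate of $I_2$.} Write $F_k=F_k'+F_k''$, where $F_k'=2^{-6\eps}F_{k-6}$ for $k>6$ and $F'_k=0$ otherwise. For $Q\in\cD_k$, \eqref{eq:peetre} gives
\[
\sup_Q|F_k'|\le N\inf_Q\cM F^*,\qquad\sup_Q|F_k''|\le N\inf_Q\tilde U_k,\qquad\tilde U_k=\sum_{j\ge1,\ k-5\le j\le k}U_j.
\]
The spectrum of $A_k$ lies in $\{2^{k-4}\le|\xi|\le2^{k-2}\}$, so that of $A_kF_k'$ lies in $\{2^{k-5}\le|\xi|\le2^{k-1}\}$. Choose a radial $\Upsilon$ with $\hat\Upsilon\in C_0^\infty(\R^d\setminus\{0\})$ and $\hat\Upsilon=1$ near $\{2^{-5}\le|\xi|\le1/2\}$. For $h\in C_0^\infty$, put $h_k=\Upsilon_k*h$. In the pairing of $A_kF_k'$ with $h$, we may replace $h$ by $h_k$. By Lemma~\ref{lem:tent},
\begin{align*}
\Big|\int I_2h\,dx\Big|&\le N\sum_{k\ge1}\sum_{Q\in\cD_k}|Q|\,\alpha_Q\Big(\inf_Q\cM h_k\,\inf_Q\cM F^*+\inf_Q\tilde U_k\,\inf_Q\cM h\Big)\\
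&\le N\Lambda\int\Big[\Big(\sum_k(\cM h_k)^2\Big)^{1/2}\cM F^*+\Big(\sum_k\tilde U_k^2\Big)^{1/2}\cM h\Big]dx.
\end{align*}
By \eqref{eq:LP}, \eqref{eq:U}, and \eqref{eq:F}, this is at most $N\Lambda\|\partial^\sigma u\|_{p,w}\|h\|_{p',w'}$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Dilations preserve $[w]_{p,s}$, so we may assume that $R=1$. For $u\in\cS$, the estimate follows from \eqref{eq:split}, \eqref{eq:para}, and Proposition~\ref{prop:rem}. The general case follows by density.
\end{proof}

\section{\texorpdfstring{$L_p$}{Lp}-estimates}\label{sec:est}

We first bound the frequency-localized heat kernel of an operator with frozen coefficient.

\begin{lemma}\label{lem:heat}
Let $a_0=a_0(y)$ satisfy Assumption~\ref{ass}, and let $P_\tau=e^{\tau\cL^{a_0}}$. There are $N,c_0>0$, depending only on $d,\sigma,\nu,K$, such that for all $j$ and $\tau\ge0$,
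\[
|P_\tau\Psi_j(x)|\le Ne^{-c_02^{j\sigma}\tau}\,2^{jd}(1+2^j|x|)^{-d-\sigma/2}.
\]
\end{lemma}

\begin{proof}
The assumption is invariant under dilations of $y$, so we may take $j=0$. On the support of $\hat\Psi$, the symbol of $\cL^{a_0}$ has real part at most $-\nu/4$. Hence $|P_\tau\Psi|\le Ne^{-\nu\tau/4}$.

Let $\zeta(x)=(1+|x|^2)^{-(d+\sigma)/2}$. Then $|\cL^{a_0}\zeta|\le N\zeta$. To see this, use Taylor's formula for $|y|<(1+|x|)/2$, and use $\zeta\in L_1$ for the remaining $y$. When $\sigma=1$, first move the truncation to that radius by \eqref{eq:canc}. By scaling, $\zeta^\rho=\zeta(\cdot/\rho)$ satisfies $|\cL^{a_0}\zeta^\rho|\le N\rho^{-\sigma}\zeta^\rho$.

By the L\'evy--Khintchine formula, $P_t$ is convolution with a probability measure. Thus $\partial_tP_t\zeta^\rho\le N\rho^{-\sigma}P_t\zeta^\rho$. Take $\rho=(1+\tau)^{1/\sigma}$. Since $|\Psi|\le N\zeta^\rho$, Gronwall's inequality gives
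\[
|P_\tau\Psi|\le NP_\tau\zeta^\rho\le N\zeta^\rho\le N(1+\tau)^{1+d/\sigma}\zeta.
\]
A weighted geometric mean of the two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:freeze}
Let $a$ satisfy Assumption~\ref{ass}, $R\ge1$, and $\Lambda=[a]_{s,R}+K/R$. Let $u$ be smooth on $[0,T]\times\R^d$ and vanish for $t=0$ and for large $|x|$. For $\lambda\ge0$, put $g=u_t-\cP^au+\lambda u$. Then for all $p,q\in(1,\infty)$, $w\in A_p$, and $v\in A_q(\R)$,
\[
\|\partial^\sigma u\|_{\bL(T)}\le N\big(\|g\|_{\bL(T)}+\Lambda^{\sigma/4}\|\partial^\sigma u\|_{\bL(T)}+\|u\|_{\bL(T)}\big),
\]
where $N=N(d,p,q,\sigma,\nu,K,[w]_{A_p},[v]_{A_q})$.
\end{lemma}

\begin{proof}
Fix $j\ge3$ and $x_0\in Q\in\cD_j$, and let $\bar a(t,y)=(a(t,\cdot,y))_Q$. This coefficient satisfies Assumption~\ref{ass}, and so do its averages over time intervals. Put $\tilde g_j=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})g$. In view of the spectra of the terms of $\cP^au$,
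\begin{equation}\label{eq:frozen}
\partial_tu_j-\cL^{\bar a}u_j+\lambda u_j=\Psi_j*\Big(\tilde g_j+\sum_{|k-j|\le2}\cL^{a^k-\bar a}u_k\Big).
\end{equation}
Let $|k-j|\le2$. Apply Lemma~\ref{lem:coef} (i) and (ii), using the gradient bound on all cubes of $\cD_j$. We get
\[
|a^k(t,z,y)-\bar a(t,y)|\le N\Lambda(1+2^j|z-x_0|)/\kappa(2^k|y|).
\]
The left-hand side is also at most $NK$. Taking a geometric mean and using Lemma~\ref{lem:block}, we find
\[
|\cL^{a^k-\bar a}u_k(t,z)|\le N\Lambda^{\sigma/4}(1+2^j|z-x_0|)^{\sigma/4}U_k(t,z).
\]

Solve \eqref{eq:frozen} by the Fourier transform in $x$. The propagator from time $\tau$ to time $t$ is $e^{-\lambda(t-\tau)}e^{(t-\tau)\cL^{a_0}}$, where $a_0$ is the average of $\bar a$ over $(\tau,t)$. By Duhamel's formula and Lemma~\ref{lem:heat},
\[
2^{j\sigma}|u_j(t,x_0)|\le N\int_0^t2^{j\sigma}e^{-c_02^{j\sigma}(t-\tau)}\Big(\cM\tilde g_j+\Lambda^{\sigma/4}\sum_{|k-j|\le2}\cM U_k\Big)(\tau,x_0)\,d\tau.
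\]
The right-hand side is controlled by the maximal function in time of the expression in parentheses, extended by zero outside $(0,T)$. It no longer involves $Q$. For $j\le2$, we simply use $|u_j|\le N\cM u$.

Square these inequalities, integrate against a product of $A_2$ weights in $t$ and $x$, and sum over $j$. By \eqref{eq:LP} and \eqref{eq:U}, we obtain the lemma for $p=q=2$. Extrapolation, applied to the pair $|\partial^\sigma u|$ and $|g|+\Lambda^{\sigma/4}|\partial^\sigma u|+|u|$, gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
All norms in this proof are those of $\bL(T)$. By Theorem~\ref{thm:bdd} and density, it suffices to prove \eqref{eq:parest} for $u$ as in Lemma~\ref{lem:freeze}. Suppose first that $R\ge1$. By \eqref{eq:split}, $g=f+\cL^au_0+\cR^au$. Lemma~\ref{lem:freeze}, \eqref{eq:para}, and Proposition~\ref{prop:rem} give
\[
\|\partial^\sigma u\|\le N\|f\|+N_1(\Lambda+\Lambda^{\sigma/4})\|\partial^\sigma u\|+N\|u\|.
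\]
Choose $\varrho_0$ so that $N_1(2\varrho_0+(2\varrho_0)^{\sigma/4})\le1/2$. By the dilation $(t,x)\mapsto(\rho^\sigma t,\rho x)$, we may assume that $R=R_1:=\max\{1,K/\varrho_0\}$. Then $\Lambda\le2\varrho_0$, and hence $\|\partial^\sigma u\|\le N\|f\|+N\|u\|$.

Next, $u_t+\lambda u=f+\cL^au=:F$, so
\[
\lambda\|u(t)\|_{p,w}\le\int_0^t\lambda e^{-\lambda(t-\tau)}\|F(\tau)\|_{p,w}\,d\tau.
\]
By the weighted maximal theorem in $t$ and Theorem~\ref{thm:bdd},
\[
\|u_t\|+\lambda\|u\|\le N\|F\|\le N\|f\|+N_2\|u\|.
\]
This proves \eqref{eq:parest} for $\lambda\ge2N_2$. Undoing the dilation gives $\lambda_0=2N_2R_1^\sigma$.

For $\tau\in[0,1]$, the coefficient $\tau a+(1-\tau)K$ satisfies the hypotheses with the same constants. By the method of continuity, existence reduces to the case of a positive multiple of $\partial^\sigma$, where it is known \cite[Theorem~2.9]{DL23}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
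Let $u\in C_0^\infty$. Apply \eqref{eq:parest} to $(t/n)u(x)$ with $q=p$, $v=1$, and $T=n$. Divide by $n^{1/p}$ and let $n\to\infty$. This gives \eqref{eq:est}, which extends to $H^\sigma_{p,w}$ by Theorem~\ref{thm:bdd}. The same homotopy reduces existence to the case of a positive multiple of $\partial^\sigma$, which is covered by the weighted Mikhlin theorem \cite{KW79}.
\end{proof}

\section{Sharpness of the Carleson condition}\label{sec:sharp}

All coefficients in this section are even. Thus $\nabla_yu$ may be replaced by
\[
\delta_yu(x)=\tfrac12\big(u(x+y)+u(x-y)\big)-u(x).
\]
We denote by $e_Q$ independent uniformly distributed signs. Given a profile $\beta$ and a dyadic cube with $\ell(Q)\le1$, let $\beta_Q$ be the infimum of $\beta$ on $Q\times[\ell(Q)/2,\ell(Q)]$. By a bounded number of applications of \eqref{eq:reg}, $\beta\le N\beta_Q$ on this set. Covering balls by dyadic cubes, we get for $R\le1$
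\begin{equation}\label{eq:disc}
\|\beta\|_R\le\sup_{x,\,r\le R}\beta(x,r)+N\sqrt{2-\sigma}\,\big\|(\beta_Q1_{\ell(Q)\le2R})\big\|_\cC.
\end{equation}

\subsection{Lower bounds for the operator norm}

\begin{lemma}\label{lem:lower}
Let $\rho\ge0$ be an even coefficient, and let $g$ be a finitely supported sequence on cubes with $\ell(Q)\le1$. For the generations $j$ occurring in $g$, let $\cY_j\subset\{|y|\le2^{-j}\}$ be pairwise disjoint measurable sets. Then there are $u\in C_0^\infty$ and an even $c$ with $|c|\le\rho$ such that $\|u\|_{H^\sigma_p}\le N\|\cA g\|_p$, with $N$ robust, and
\[
\int_{\R^d}\cL^cu\,dx\ge\sum_j\sum_{Q\in\cD_j}g_Q\int_Q\int_{\cY_j}2^{j(2-\sigma)}|y|^2\rho(x,y)\,d\mu(y)\,dx.
\]
\end{lemma}

\begin{proof}
Fix $\psi\in C_0^\infty$ with $\psi(x)=|x|^2$ on $B_{2\sqrt d}$. For $Q\in\cD_j$, let $\psi_Q(x)=2^{-j\sigma}\psi(2^j(x-x_Q))$. Put
\[
u=\sum_Qe_Qg_Q\psi_Q,\qquad c(x,y)=\rho(x,y)\sgn\delta_yu(x).
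\]
Then $\cL^cu=\int\rho\,|\delta_yu|\,d\mu$. For $x\in Q\in\cD_j$ and $y\in\cY_j$, Jensen's inequality in the other signs gives
\[
\bE|\delta_yu(x)|\ge g_Q|\delta_y\psi_Q(x)|=g_Q2^{j(2-\sigma)}|y|^2.
\]
So the lower bound holds for some choice of signs.

Let $v_j$ be the part of $u$ coming from $\cD_j$, and let $G_j=\sum_{Q\in\cD_j}g_Q1_Q$. For any signs, $|D^nv_j|\le N2^{j(n-\sigma)}\cM G_j$. Using $n=0$ for $k\le j$ and $n=4$ for $k>j$, we get
\[
2^{k\sigma}|\Delta_kv_j|\le N2^{-\sigma|k-j|}\cM^2G_j.
\]
The norm bound follows from Young's inequality in $\ell^2$, \eqref{eq:U}, and the vector-valued maximal theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (a)]
The upper bound is Theorem~\ref{thm:bdd}. The choice $a=1$ shows that $\mathcal N\ge N^{-1}$. By \eqref{eq:disc}, it remains to prove that $\mathcal N\ge N^{-1}L^{-1/2}\|(\beta_Q)\|_\cC$, where $L=\lceil1/(2-\sigma)\rceil$.

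Let $M<L^{-1/2}\|(\beta_Q)\|_\cC$. There is a finite family of cubes, with generations congruent modulo $L$, such that the restriction $g$ of $(\beta_Q)$ to this family has $\|g\|_\cC>M$. Let $Q_0$ attain the supremum defining $\|g\|_\cC$, and discard the cubes not contained in $Q_0$. Then $\sum g_Q^2|Q|=\|g\|_\cC^2|Q_0|$. Apply Lemma~\ref{lem:lower} with
\[
\rho(x,y)=(2C_0)^{-1}1_{Q_0}(x)1_{|y|\le1}\,\beta(x,|y|),\qquad\cY_j=\{2^{-j-L}<|y|\le2^{-j}\}.
\]
By \eqref{eq:reg}, $|c|\le\rho$ implies $|c|\le1/2$ and $\osc_\infty c\le\beta$. Since $L\gamma\le1/2$, \eqref{eq:reg} also gives $\rho\ge N^{-1}\beta_Q$ on $Q\times\cY_j$ for each $Q\in\cD_j$ in the family. Moreover, $\int_{\cY_j}2^{j(2-\sigma)}|y|^2d\mu\ge|S^{d-1}|/2$. As $\cL^cu$ vanishes outside $Q_0$, H\"older's inequality and \eqref{eq:JN} yield
\[
\|\cL^cu\|_p\ge N^{-1}\|g\|_\cC^2|Q_0|^{1/p},\qquad\|u\|_{H^\sigma_p}\le N\|g\|_\cC|Q_0|^{1/p}.
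\]
Hence $\mathcal N\ge M/N$, as required.

Suppose now that $\|\beta\|_{R=1}=\infty$. Let $X$ be the Banach space of even $c$ that vanish for $|y|>1$, with the norm $\sup|c(x,y)|/\beta(x,|y|)$. For $u\in C_0^\infty$, the map $c\mapsto\cL^cu$ is bounded from $X$ to $L_p$. We have just shown that these maps are not uniformly bounded for $\|u\|_{H^\sigma_p}\le1$. By the Banach--Steinhaus theorem, $\cL^c$ is unbounded for some $c\in X$, which we normalize by $\|c\|_X=(2C_0)^{-1}$. Take $a=1+c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Fix $n\ge1$. For $0\le k<n$, let $m_k=\lceil4^{(n-k)/s}\rceil$. Put $j_0=0$ and $j_{k+1}=j_k+m_k$. Let $E_k$ be the set of $x\in[0,1)^d$ for which the binary digits of $x_1$ in the positions $j_1,\dots,j_k$ vanish, and let $E=E_n$. Then $|E_k|=2^{-k}$. If $Q\in\cD_j$ and $j_k\le j<j_{k+1}$, then either $Q\cap E_k=\emptyset$, or $Q\subset E_k$ and $|E\cap Q|=2^{k-n}|Q|$. In the second case, set $g_Q=2^{k/s}m_k^{-1/2}$. Then $(\cA g)^2=\sum_{k<n}4^{k/s}1_{E_k}$, and so $\|\cA g\|_s\le Nn^{1/s}$.

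Apply Lemma~\ref{lem:lower} with $p=s$, $\rho=1_E(x)1_{2^{-j_n}<|y|\le1}$, and $\cY_j=\{2^{-j-1}<|y|\le2^{-j}\}$. We obtain $u$ and $c$ with $\|u\|_{H^\sigma_s}\le Nn^{1/s}$ and
\[
\|\cL^cu\|_{L_s(E)}\ge|E|^{1/s-1}\int\cL^cu\,dx\ge N^{-1}2^{-n/s}\sum_{k<n}2^{k/s}m_k^{1/2}\ge N^{-1}n.
\]
On the other hand, $\osc_sc(x,r)\le2\min\{1,2^{j_n}r\}^\gamma\av{1_E}_{s,B_r(x)}$. Covering balls by dyadic cubes gives $[c]_{s,1}\le N(1+\|\alpha\|_\cC)$, where
\[
\alpha_Q=\min\{1,2^{j_n}\ell(Q)\}^\gamma\av{1_E}_{s,Q},\qquad\ell(Q)\le1.
\]
The generations $j\ge j_n$ contribute at most $N$ to $\|\alpha\|_\cC^2$. If $Q_0\in\cD_j$, $j_l\le j<j_{l+1}$, and $Q_0\subset E_l$, then the other generations contribute to $\sum_{Q\subset Q_0}\alpha_Q^2|Q|$ at most
\[
\sum_{k=l}^{n-1}m_k4^{(k-n)/s}2^{l-k}|Q_0|\le4|Q_0|.
\]
So $[c]_{s,1}\le N$, uniformly in $n$.

Translate the $n$-th coefficient by $8n$ in the $x_1$-direction, and let $a$ be the sum over $n$. A ball of radius $2$ meets the $x$-support of at most one summand, so $[a]_{s,1}\le N$. The norm of $\cL^a$ is at least $N^{-1}n^{1-1/s}$ for every $n$.
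\end{proof}

\subsection{Building blocks}
In the rest of the section, $p$, $\sigma$, and $\beta$ are fixed as in Theorem~\ref{thm:sharp} (b), and constants may depend on them.

Fix a radial $\phi\in C_0^\infty(B_{1/8})$ with $\int\phi=0$ and $\phi=1$ on $B_{1/16}$. The function $\partial^\sigma\phi$ is smooth and radial, has integral zero, and is $O(|y|^{-d-\sigma-1})$ at infinity. Hence $\chi(y)=(2-\sigma)^{-1}|y|^{d+\sigma}\partial^\sigma\phi(y)$ satisfies
\begin{equation}\label{eq:chi}
|\chi(y)|\le N\min\{|y|,1/|y|\},\qquad\cL^{\chi(2^j\cdot)}u=\phi_j*\partial^\sigma u\quad(u\in\cS).
\end{equation}
Blocks of this kind are used in \cite{Liu26} and \cite[Section~6]{DJK26}.

Fix an integer $m$ with $2^{-m}\sqrt d\le1/16$. Take the two dyadic subcubes of $[0,1)^d$ of side $2^{-m}$ that contain the points $(\frac14,\frac12,\dots,\frac12)$ and $(\frac34,\frac12,\dots,\frac12)$. For a dyadic cube $Q$, let $Q^+$ and $Q^-$ be the corresponding subcubes, and put
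\[
Q^\circ=Q^+\cup Q^-,\qquad H_Q=1_{Q^+}-1_{Q^-}.
\]
If $Q\in\cD_j$ and $x\in Q^\pm$, then $\phi_j(x-\cdot)$ is supported in $Q$, equals $2^{jd}$ on $Q^\pm$, and vanishes on $Q^\mp$.

There is $\delta_0\in(0,1]$ such that
\begin{equation}\label{eq:nonvan}
\big\|(\min\{\beta_Q,\eta\}1_{\ell(Q)\le2^{-J}})\big\|_\cC>\delta_0\qquad\text{for all }\eta\in(0,1/2]\text{ and }J\ge0.
\end{equation}
Indeed, if $\|\beta\|_{R=1}=\infty$, the left-hand side is infinite by \eqref{eq:disc}, because $\min\{\beta_Q,\eta\}\ge\eta\beta_Q$ and each generation contributes a bounded amount. In the other case, $\beta_Q\le\eta$ for all small cubes, and \eqref{eq:nonvan} again follows from \eqref{eq:disc}.

\subsection{The test functions}

\begin{lemma}\label{lem:cascade}
Let $\eta\in(0,1/2]$ and $J\ge0$. There are a dyadic step function $f\ne0$, supported in a cube of side at most $2^{-J}$, and finitely many measurable functions $c_j(x)$, $j\ge J$, such that
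\begin{gather}
\Big\|f+\sum_jc_j\,(\phi_j*f)\Big\|_p\le N\eta^{1/(4p)}\|f\|_p,\qquad|c_j|\le N\eta^{1/2},\label{eq:cancel}\\
\av{c_j}_{s_1,B_r(x)}\le N(s_1)\,\beta(x,r)/\kappa(2^jr)\qquad(1\le s_1<\infty,\ x\in\R^d,\ r\le1).\label{eq:cj}
\end{gather}
The constants do not depend on $\eta$ or $J$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the support.} Let $\theta_Q=\min\{\beta_Q,\eta\}$. By \eqref{eq:nonvan}, there are a cube $Q_0$ with $\ell(Q_0)\le2^{-J}$ and a finite family $\cF_0$ of its subcubes, with generations congruent modulo $m$, such that $\sum_{\cF_0}\theta_Q^2|Q|\ge\delta_0^2|Q_0|/m$. Put $\delta_1=2^{-md}\delta_0^2/(100m)$.

Call the dyadic subcubes of $Q_0$ of side $2^{-m}\min_{\cF_0}\ell(Q)$ cells. Among all unions of cells, choose $E$ to maximize
\[
\Gamma(E)=\sum_{Q\in\cF_0}\theta_Q^2\big(|E\cap Q^\circ|-0.99|Q^\circ|\big)_+-\delta_1|E|.
\]
Since $\Gamma(Q_0)>0=\Gamma(\emptyset)$, the set $E$ is nonempty. Let $\cF_1$ consist of the cubes $Q\in\cF_0$ with $|E\cap Q^\circ|>0.99|Q^\circ|$. Removing a cell from $E$ cannot increase $\Gamma$. Therefore $\sum_{\cF_1}\theta_Q^21_{Q^\circ}\ge\delta_1$ on $E$.

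For $Q\in\cF_1$, the function $\sum_{P\in\cF_1,\,P\supsetneq Q}\theta_P^21_{P^\circ}$ is constant on $Q$, because different generations are at least $m$ apart. Let $\cF$ consist of those $Q$ for which this constant is less than $\delta_1$. Then
\begin{equation}\label{eq:stop}
\delta_11_E\le\sum_{Q\in\cF}\theta_Q^21_{Q^\circ}\le\delta_1+\eta^2\le1.
\end{equation}

\emph{Step 2: the Riesz product.} For any dyadic cube $Q$, let
\[
\Pi_Q=\prod_{P\in\cF,\,P\subset Q}(1+e_P\theta_PH_P),
\]
and put $f=1_E\Pi_{Q_0}$. For $Q\in\cF$, we have $f=\pi_Q1_E\Pi_Q$ on $Q$, with a constant $\pi_Q>0$. For every choice of signs and every dyadic $Q$,
\begin{equation}\label{eq:mom}
(\Pi_Q)_Q=1,\qquad\av{\Pi_Q}_{s_1,Q}\le e^{s_1/2}.
\end{equation}
To see this, note that $1+e_P\theta_PH_P$ has average $1$ on $P$, and that
\[
(1+e_P\theta_PH_P)^{s_1}\exp(-s_1^2\theta_P^21_{P^\circ}/2)
\]
has average at most $1$ on $P$, since $\cosh t\le e^{t^2/2}$. The factors coming from larger cubes are constant on $P$. Integrating the smallest cubes first and using \eqref{eq:stop}, we obtain \eqref{eq:mom}.

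For $Q\in\cF\cap\cD_j$ and $x\in Q^\circ$, define
\[
Y_Q(x)=\phi_j*(1_E\Pi_Q)(x)=\pi_Q^{-1}(\phi_j*f)(x),
\]
and put $D(x)=\sum_{Q\in\cF,\,x\in Q^\circ}\theta_Q|Y_Q(x)|$. If $x\in Q^\pm$, the support properties of $\phi_j$ give
\[
Y_Q(x)=Z\pm e_Q\theta_Q2^{-md}\,(1_E\Pi_{Q^\pm})_{Q^\pm}.
\]
Here both $Z$ and the average depend only on the signs $e_P$ with $P\subsetneq Q$. The complement of $E$ has density at most $0.02$ in $Q^\pm$. By \eqref{eq:mom} and the Cauchy--Schwarz inequality, the average is at least $1-e\sqrt{0.02}\ge1/2$. Put $\delta_2=2^{-md-1}$. Conditionally on the signs $e_P$, $P\subsetneq Q$, the event $\{|Y_Q(x)|\ge\delta_2\theta_Q\}$ thus has probability at least $1/2$.

\emph{Step 3: choice of the signs.} Fix $x\in E$, and list the cubes $Q\in\cF$ with $x\in Q^\circ$ in increasing order. The indicators of the events just considered, minus their conditional probabilities, are martingale differences. Their sum with weights $\theta_Q^2$ has variance at most $\sum\theta_Q^4\le\eta^2$. By \eqref{eq:stop} and Chebyshev's inequality,
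\[
\bP\big(D(x)<\delta_1\delta_2/4\big)\le16\eta^2/\delta_1^2.
\]
Along the same list, $\Pi_Q(x)$ is a positive martingale with mean $1$. By Doob's inequality, its maximum exceeds $\eta^{-1/2}$ with probability at most $\eta^{1/2}$.

Let $G$ be the set of $x\in E$ where $D(x)\ge\delta_1\delta_2/4$ and this maximum is at most $\eta^{-1/2}$. For $x\in E$, we have $\bP(x\notin G)\le N\eta^{1/2}$, $\bE f(x)^{2p}\le e^{2p^2}$, and $\bE f(x)^p\ge1$. Hence
\[
\bE\|f1_{E\setminus G}\|_p^p\le N\eta^{1/4}|E|\le N\eta^{1/4}\,\bE\|f\|_p^p.
\]
Fix signs for which $\|f1_{E\setminus G}\|_p^p\le N\eta^{1/4}\|f\|_p^p$.

\emph{Step 4: the coefficients.} Define
\[
c_j=-\sum_{Q\in\cF\cap\cD_j}1_{G\cap Q^\circ}\,\theta_Q\,\frac{\Pi_Q\sgn Y_Q}{D}.
\]
Then $|c_j|\le N\eta^{1/2}$. Since $\pi_Q\Pi_Q=f$ on $E\cap Q$, we have $\sum_jc_j(\phi_j*f)=-f1_G$. This proves \eqref{eq:cancel}.

Finally, let $\Pi^j=\sum_{Q\in\cD_j}1_Q\Pi_Q$. By \eqref{eq:reg}, on $B_r(x)$ we have
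\[
|c_j|\le N\kappa(2^jr)^{-1/2}\beta(x,r)\,\Pi^j.
\]
Cover $B_r(x)$ by a bounded number of dyadic cubes $P$ with $r\le\ell(P)<2r$. If $\ell(P)\ge2^{-j}$, then $\av{\Pi^j}_{s_1,P}\le e^{s_1/2}$ by \eqref{eq:mom}. If $\ell(P)=2^{-j-n}$ with $n\ge1$, then on $P$ the function $\Pi^j$ equals $\Pi_P$ times at most $n$ further factors. By \eqref{eq:stop} and the Cauchy--Schwarz inequality, the product of these factors is at most $e^{\sqrt n}\le N2^{n\gamma/2}$. In both cases $\av{\Pi^j}_{s_1,B_r(x)}\le N(s_1)\kappa(2^jr)^{-1/2}$, and \eqref{eq:cj} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp} (b)}
Fix a decreasing sequence $\eta_n\to0$ with $\eta_1$ small. We apply Lemma~\ref{lem:cascade} with $\eta=\eta_n$ and $J=J_n$, where $J_n\to\infty$ is chosen inductively. We obtain functions $f_n$, normalized by $\|f_n\|_p=1$, and functions $c_j$ indexed by finite sets $\mathcal I_n\subset[J_n,\infty)$. We require $J_{n+1}>\max\mathcal I_n$, so that these sets are disjoint.

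By H\"older's inequality, $\|f_n\|_1\le2^{-J_nd/p'}$. Since $f_n$ is a step function and $\int\phi=0$, we also have $\|\phi_j*f_n\|_p\le N_n2^{-j/p}$. So we can choose the $J_n$ to increase so fast that
\[
\sum_{0\le j\le\max\mathcal I_{n-1}}\|\phi_j*f_n\|_p+\sum_{j\ge J_{n+1}}\|\phi_j*f_n\|_p\le\frac1n\qquad(n\ge2).
\]
Let $\mathcal Tf=f+\sum_jc_j(\phi_j*f)$, where $j$ runs over all the sets $\mathcal I_n$. By \eqref{eq:cancel}, $\|\mathcal Tf_n\|_p\to0$. Mollifying $f_n$ at a small enough scale and using dominated convergence in the series, we may assume that $f_n\in C_0^\infty$, and that
\[
\|f_n\|_p\to1,\qquad\|f_n\|_1\to0,\qquad\|\mathcal Tf_n\|_p\to0.
\]

Let $c_*>0$ be the constant with $\cL^{c_*}=\partial^\sigma$, and define
\[
a(x,y)=1+c_*^{-1}\sum_jc_j(x)\chi(2^jy).
\]
By \eqref{eq:chi} and \eqref{eq:cancel}, $|a-1|\le N\eta_1^{1/2}\le1/2$, and $c_*\cL^au=\mathcal T\partial^\sigma u$ for $u\in\cS$. Since $\kappa(2^jr)\ge\kappa(2^j|y|)\kappa(|y|/r)$, \eqref{eq:cj} gives
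\[
\osc_{s_1}a(x,r)\le N(s_1)\,\beta(x,r)\sup_y\sum_j\frac{|\chi(2^jy)|}{\kappa(2^j|y|)}\le N(s_1)\,\beta(x,r).
\]

Let $\Theta$ be given by $\hat\Theta=-(1-\hat\Phi)|\xi|^{-\sigma}$. Its Littlewood--Paley pieces have $L_1$ norms $O(2^{-j\sigma})$, so $\Theta\in L_1$. Put $v_n=\Theta*f_n\in\cS$. Then $\partial^\sigma v_n=f_n-\Phi*f_n$. As $\|\phi_j*\Phi\|_p\le N2^{-j}$,
\[
\|\Phi*f_n\|_p+\|\mathcal T(\Phi*f_n)\|_p\le N\|f_n\|_1\to0.
\]
Thus $\|\partial^\sigma v_n\|_p\to1$ and $\|\cL^av_n\|_p\to0$. Finally, for $\Theta'\in C_0^\infty$,
\[
\|v_n\|_p\le\|\Theta-\Theta'\|_1\|f_n\|_p+\|\Theta'\|_p\|f_n\|_1.
\]
Letting $n\to\infty$ and then $\Theta'\to\Theta$ in $L_1$, we see that $\|v_n\|_p\to0$. So the inequality in (b) fails along the sequence $v_n$. \qed

\begin{thebibliography}{99}

\bibitem{AJ81} K. F. Andersen and R. T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. 69 (1980/81), 19--31.

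\bibitem{Bon81} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{CFL91} F. Chiarenza, M. Frasca, and P. Longo, \emph{Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients}, Ricerche Mat. 40 (1991), 149--168.

\bibitem{CKP26} J.-H. Choi, J. Kang, and D. Park, \emph{Stable-like operators related to Bernstein functions in weighted Lebesgue spaces: boundedness, regularity, embedding, and martingale problem}, arXiv:2611.29391.

\bibitem{CM78} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57 (1978).

\bibitem{CMS85} R. R. Coifman, Y. Meyer, and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.

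\bibitem{DJK23} H. Dong, P. Jung, and D. Kim, \emph{Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{DJK26} H. Dong, P. Jung, and D. Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.

\bibitem{DK12} H. Dong and D. Kim, \emph{On $L_p$-estimates for a class of non-local elliptic equations}, J. Funct. Anal. 262 (2012), 1166--1199.

\bibitem{DK18} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. 370 (2018), 5081--5130.

\bibitem{DL23} H. Dong and Y. Liu, \emph{Sobolev estimates for fractional parabolic equations with space-time non-local operators}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{FKP91} R. Fefferman, C. Kenig, and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991), 65--124.

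\bibitem{FJ90} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{KP01} C. Kenig and J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. 45 (2001), 199--217.

\bibitem{Kry07} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations 32 (2007), 453--475.

\bibitem{Kur80} D. S. Kurtz, \emph{Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces}, Trans. Amer. Math. Soc. 259 (1980), 235--254.

\bibitem{KW79} D. S. Kurtz and R. L. Wheeden, \emph{Results on weighted norm inequalities for multipliers}, Trans. Amer. Math. Soc. 255 (1979), 343--362.

\bibitem{Liu26} C. Liu, preprint (2026), cited here through \cite{DJK26}, where the construction is reproduced in Section~6.

\bibitem{MP14} R. Mikulevi\v cius and H. Pragarauskas, \emph{On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem}, J. Differential Equations 256 (2014), 1581--1626.

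\bibitem{Ryu26} J. Ryu, \emph{Sobolev regularity for nondivergence form nonlocal equations with irregular kernels}, arXiv:2611.20875.

\end{thebibliography}

\end{document}
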